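\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{prop*}{Proposition}
\newtheorem*{cor*}{Corollary}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\Bin}{B_{\mathrm{in}}}
\newcommand{\Bout}{B_{\mathrm{out}}}

\title{Interpolation by affine lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

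This paper is about passing an affine line through prescribed points of an algebraic variety.

\subsection{Lines}
\label{intro:lines}
Let $k$ be an algebraically closed field of any characteristic. A variety is an integral quasi-projective $k$-scheme. By a \emph{line} on a variety $U$ we mean any morphism $\bA^1 \to U$. If $U$ is affine, a line is a solution in polynomials of the equations that define $U$.

Let us call a morphism $F:S \times \bA^1 \to U$, with $S$ a variety, a \emph{connecting family} if
\begin{equation}
\label{eq:connecting}
S \to U \times U, \qquad s \mapsto (F(s,0),F(s,1))
\end{equation}
is dominant and $k(S)$ is separable over $k(U \times U)$. When there is such a family, $U$ is called \emph{separably $\bA^1$-connected}. In characteristic zero this means that two general points lie on a line in some fixed family.

These varieties are the open counterparts of separably rationally connected varieties. Lines on open surfaces were studied by Keel and McKernan \cite{KeMc}. Chen and Zhu developed the theory in higher dimensions using logarithmic geometry. They found many examples among complements of ample divisors and homogeneous spaces \cite{CZ1}, and applied lines to strong approximation over function fields of complex curves \cite{CZ2}.

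\subsection{General points and special points}
The definition concerns only general points. If a dense open subset of $U$ is separably $\bA^1$-connected then so is $U$, whatever the complement looks like. Must there be a line through a given point of that complement?

For maps from $\bP^1$ to a smooth projective separably rationally connected variety, Koll\'ar, Miyaoka and Mori showed that every finite set of points lies on a very free curve \cite{KMM}. They specialize a general curve to a chain through the given points, attach more curves, and smooth the result. On an open variety the chain can escape to the boundary, and Koll\'ar asked what happens then \cite[IV.3.9.5]{Kollar}. C.~Xu proved the corresponding statement for smooth loci of log del Pezzo surfaces \cite{Xu}. Very recently J.~Xu and Z.~Xu answered Koll\'ar's question: if a smooth variety contains a \emph{complete} very free rational curve, then every map to it from a finite subscheme of $\bP^1$ extends to $\bP^1$ \cite{XX}.

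That theorem does not apply to an affine variety, which has no complete curves. For lines there is a further difficulty. Each line attached to a curve brings its own point at infinity, while the curve we are looking for is allowed only one. We will answer the question for lines.

\subsection{Theorem}
\label{intro:thm}
Let $U$ be a separably $\bA^1$-connected variety over $k$. Let $Z \subset \bA^1$ be a finite closed subscheme, and let $\varphi:Z \to U$ be a morphism that carries each nonreduced point of $Z$ into the smooth locus of $U$. Then $\varphi$ extends to a line $\bA^1 \to U$.
\medskip

In particular every finite subset of $U(k)$, singular points included, lies on a single line. If $U$ is smooth we may prescribe any finite collection of jets. We do not assume that $U$ has a smooth compactification, and we do not use resolution of singularities. Some condition at the nonreduced points is needed: the cuspidal cubic $y^2 = x^3$ is separably $\bA^1$-connected, and every line on it has vanishing derivative at the cusp.

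\subsection{Integral points}
\label{intro:integral}
The theorem gives the integral form of strong approximation for constant varieties.

\begin{cor*}
Let $U$ be smooth and separably $\bA^1$-connected, let $W \subset U$ be closed of codimension at least two (possibly empty), and let $C$ be a smooth affine curve over $k$. Then
\[
(U - W)(\cO(C)) \to \prod_{c \in C(k)} (U - W)(\widehat{\cO}_{C,c})
\]
has dense image.
\end{cor*}

We do not settle strong approximation for nonconstant varieties over $k(C)$; see \S\ref{subsec:limits}.

\subsection{Anchoring at infinity}
\label{intro:idea}
Here is an outline of the proof for a single point $y \in U$. There is a one-parameter family of lines $f_\tau(\lambda)$, defined for $\tau \neq 0$, such that $f_\tau(0) \to y$ as $\tau \to 0$. The lines themselves need not have a limit. From \cite{XX} we take the idea of using $\tau$ as a local coordinate on the curve to be constructed, and of gluing the resulting germ to a cover, of high degree, of one fixed curve $h$. (Roth and Starr use a related gluing to show that weak approximation depends only on $R$-equivalence classes \cite{RS}.)

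In \cite{XX} the curves $f_\tau$ and $h$ all pass through a common point of $U$, and the gluing takes place near that point. Done with lines, this produces one puncture from $f_\tau$ and another from $h$. Instead we arrange for $f_\tau$ and $h$ to pass through a common point \emph{at infinity}. We then consider the germ
\begin{equation}
\label{eq:intro-germ}
u \mapsto f_{1/u - a}\left(u^m (1-au)^{N+1}\right), \qquad m \gg N \gg 0,
\end{equation}
for $u$ near $\infty$ and $a$ near $0$. When $a = 0$ it is very close to $h(u^m)$. When $a \neq 0$ it takes the value $y$ at $u = 1/a$. The argument of $f$ is a polynomial in $u$, so no second puncture appears. We will perturb \eqref{eq:intro-germ} until it matches a deformation of $h(u^m)$ exactly.

In \S\ref{two} we give a meaning to ``a common point at infinity'' and collect some tools. The gluing is done in \S\ref{three}, and in \S\ref{four} we pass from points to jets.

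\section{Some background on sections and power series}
\label{two}

From now on $U$ is a variety of dimension $n \geq 1$, with smooth locus $U^{\sm}$. We write $\lambda$ for the coordinate on $\bA^1 \subset \bP^1$, and $w = 1/\lambda$.

\subsection{Positive sections}
\label{subsec:positive}
Let $\pi:\cU \to \bP^1$ be smooth and quasi-projective. Its sections are parametrized by a scheme $\Sec(\cU)$, locally of finite type over $k$. Its sections over a finite subscheme $Z \subset \bP^1$ are parametrized by a smooth scheme $\Sec_Z(\cU)$. For a section $h$, defined over any extension of $k$, put $\cN_h = h^* T_{\cU/\bP^1}$. The obstructions to deforming $h$, with its restriction to $Z$ prescribed, lie in $H^1(\cN_h(-Z))$. So the restriction map
\begin{equation}
\label{eq:restrict}
\Sec(\cU) \to \Sec_Z(\cU)
\end{equation}
is smooth at $h$ whenever this group vanishes \cite{Grothendieck}, \cite[II.1]{Kollar}.

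Let us say that $h$ is \emph{$m$-positive} if each line bundle summand of $\cN_h$ has degree at least $m$. This is an open condition, and it implies that \eqref{eq:restrict} is smooth at $h$ whenever $\deg Z \leq m+1$.

\subsection{Models}
\label{subsec:models}
A \emph{model} of $U$ is a variety $\cU$, with a smooth morphism $\pi:\cU \to \bP^1$ and a morphism $\rho:\pi^{-1}(\bA^1) \to U$, such that
\[
(\rho,\pi):\pi^{-1}(\bA^1) \to U \times \bA^1
\]
is an isomorphism over $U^{\sm} \times \bA^1$. A section $h$ of a model determines a line $\rho h$ on $U$, and also a point $h(\infty) \in \pi^{-1}(\infty)$.

If $\nu$ is a polynomial of degree $e \geq 1$, the pullback $\nu^* \cU$ along $\nu:\bP^1 \to \bP^1$ is again a model. Its sections are the maps $\bP^1 \to \cU$ that lie over $\nu$. If $h$ is $m$-positive then $h \circ \nu$ is $em$-positive, whether or not $\nu$ is separable.

\subsection{Example --- polynomials}
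The total space of $\cO_{\bP^1}(m)$ is a model of $U = \bA^1$. Its sections are the polynomials of degree at most $m$, they are all $m$-positive, and $h(\infty)$ is the coefficient of $\lambda^m$. In general one can think of $h(\infty)$ as a leading coefficient.

\subsection{A model for a connecting family}
\label{subsec:exists}

\begin{prop*}
Let $F:S \times \bA^1 \to U$ be a connecting family. There are a point $s \in S(k)$, a model $\cU$ of $U$, and a $1$-positive section $h$ of $\cU$, such that $\rho h = F(s,-)$ and such that $\rho h(0)$ and $\rho h(1)$ belong to $U^{\sm}$.
\end{prop*}

\begin{proof}
After shrinking $S$, we may suppose that \eqref{eq:connecting} is a smooth morphism to $U^{\sm} \times U^{\sm}$. Choose a projective closure $\overline{U}$ of $U$, and put $Y = \overline{U} \times \bP^1$ and $Y^\circ = U^{\sm} \times \bA^1$. The rational map
\[
\Psi:S \times \bP^1 \dashrightarrow Y, \qquad (s,\lambda) \mapsto (F(s,\lambda),\lambda)
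\]
is dominant, since the closure of its image is irreducible and strictly contains $\overline{U} \times \{0\}$.

Let $\Delta_1,\ldots,\Delta_l$ be the prime divisors of $S \times \bP^1$ in the complement of $\Psi^{-1}(Y^\circ)$. One of them is $S \times \{\infty\}$. Let $v_i$ be the restriction of $\ord_{\Delta_i}$ to $k(Y)$. Its center lies outside $Y^\circ$, so it is nontrivial. The transcendence degree of $k(\Delta_i)$ over the residue field of $v_i$ is at most that of $k(S \times \bP^1)$ over $k(Y)$. Hence that residue field has transcendence degree $\dim Y - 1$ over $k$.

By a lemma of Zariski \cite[Lem.~2.45]{KoMo}, the center of such a valuation becomes a divisor after it has been blown up finitely many times. Do this for each $v_i$, and normalize. We obtain a normal projective variety $Y' \to Y$, isomorphic to $Y$ over $Y^\circ$, such that the induced map $\Psi':S \times \bP^1 \dashrightarrow Y'$ carries the generic point of each $\Delta_i$ to the generic point of a divisor.

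Let $\Sigma \subset Y'$ be the union of the singular locus and the closure of the inverse image of $(\overline{U} - U) \times \bA^1$. It is disjoint from $Y^\circ$. We claim that no $\Delta_i$ is carried into $\Sigma$. For the singular locus this follows from normality. For the other part of $\Sigma$ it is clear if $\Delta_i$ meets $S \times \bA^1$, because $F$ takes values in $U$. It holds for $S \times \{\infty\}$ because that part of $\Sigma$ has no irreducible component over $\infty$, and so contains no divisor over $\infty$.

The locus where $\Psi'$ is undefined or lands in $\Sigma$ therefore has codimension at least two in $S \times \bP^1$. After shrinking $S$ it is empty, and we have a family of sections $h_s$ of $Y' - \Sigma \to \bP^1$. A morphism from a smooth variety to $\bP^1$ is smooth along any section. So the $h_s$ lie in the smooth locus $\cU$ of this morphism, which is a model of $U$.

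Finally, the differential of \eqref{eq:connecting} at $s$ is surjective, and factors as
\[
T_s S \to H^0(\cN_{h_s}) \to \cN_{h_s}\vert_0 \oplus \cN_{h_s}\vert_1.
\]
A line bundle on $\bP^1$ whose sections separate two points has positive degree, so $h_s$ is $1$-positive.
\end{proof}

\subsection{Rescaling a Taylor series}
\label{subsec:taylor}
Let $K = k(\!(\tau)\!)$. Let $x = (x_1,\ldots,x_l)$ be \'etale coordinates centered at a $K$-point of a smooth $K$-scheme. By the inverse function theorem over $K$ \cite[Part II, Ch.~II]{Serre}, the Taylor series $\sum c_\alpha x^\alpha$ of a function regular at that point has a positive radius of convergence. That is, there is a constant $c \geq 0$ with
\begin{equation}
\label{eq:growth}
\ord_\tau(c_\alpha) \geq -c(1+|\alpha|) \qquad \text{for all } \alpha.
\end{equation}
If we substitute $x_i = \tau^{N_i} x_i'$, with every $N_i > 2c$, the series becomes an element of
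\[
c_0 + \tau k[\![\tau,x']\!].
\]

\subsection{Two patches}
\label{subsec:patches}
Let $k'$ be a field, let $u$ and $a$ be variables, and put $z = 1/u$. The rings
\[
\Bout = k'[u][\![a]\!], \qquad \Bin = k'[\![z,a]\!]
\]
are both contained in $B = k'(\!(z)\!)[\![a]\!]$. They are rings of functions on the two pieces $|u| \leq 1$ and $|z| < 1$ of the projective line over $k'(\!(a)\!)$. The following is a basic case of the field patching of Harbater and Hartmann \cite{HH}.

\begin{lemma*}
Inside $\Frac B$ we have $\Frac \Bout \cap \Frac \Bin = k'(\!(a)\!)(u)$.
\end{lemma*}

\begin{proof}
By Weierstrass preparation, each nonzero element of $\Bout$ is a unit times an element of $k'[\![a]\!][u]$, and each nonzero element of $\Bin$ is a unit times an element of $k'[\![a]\!][z]$. So if $\psi$ belongs to both fraction fields, there are a nonzero $q \in k'[\![a]\!][u,z]$ and an integer $M$ with
\[
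q\psi \in z^M \Bout \cap u^M \Bin.
\]
An element of this intersection involves only the powers $u^{-M},\ldots,u^M$, so it belongs to $k'[\![a]\!][u,z]$. The other inclusion is clear.
\end{proof}

\section{Lines through special points}
\label{three}

In this section we prove the following. Its conclusion is phrased so that \S\ref{subsec:exists} can be applied to it afterwards.

\begin{theorem*}
Let $U$ be separably $\bA^1$-connected, and let $y_1,\ldots,y_r \in U(k)$, with $r \geq 1$. There is a connecting family on $U$, every member of which passes through all of the $y_j$.
\end{theorem*}

\subsection{A degenerating line}
\label{subsec:degenerating}
Apply \S\ref{subsec:exists} and pull back along $\lambda \mapsto \lambda^r$. We get a model $\cU$ with an $r$-positive section $h$, such that $\rho h(0), \rho h(1) \in U^{\sm}$. Put $d = h(\infty)$. On an affine neighborhood of $d$ choose functions $\xi = (\xi_1,\ldots,\xi_n)$ that vanish at $d$, and such that $(\xi,w)$ are \'etale coordinates. Choose also distinct $\lambda_1,\ldots,\lambda_r \in k$ with $\rho h(\lambda_j) \in U^{\sm}$.

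Let $H \subset \Sec(\cU)$ be the open subscheme of $r$-positive sections, and let $H_d \subset H$ be the subscheme of those with value $d$ at $\infty$. By \S\ref{subsec:positive}, evaluation at the $r+1$ points $\infty,\lambda_1,\ldots,\lambda_r$ is smooth on $H$. So the image of
\[
H_d \to U^r, \qquad f \mapsto (\rho f(\lambda_1),\ldots,\rho f(\lambda_r))
\]
contains a dense open set.

Since $U^r$ is irreducible, there is an arc $\Spec k[\![t]\!] \to U^r$ whose closed point goes to $(y_1,\ldots,y_r)$ and whose generic point goes into this open set. The generic point lifts to $H_d$ over a finite extension of $k(\!(t)\!)$, and that extension has the form $K = k(\!(\tau)\!)$. We have found $f \in H(K)$ such that
\begin{equation}
\label{eq:f}
f(\infty) = d, \qquad \rho f(\lambda_j) \in U(k[\![\tau]\!]), \qquad \rho f(\lambda_j)\vert_{\tau = 0} = y_j.
\end{equation}

\subsection{Small deformations of the degenerating line}
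\label{subsec:small}
Let $\eta = (\eta_1,\ldots,\eta_n)$, $w'$ and $\lambda'$ be variables, and put $A = k[\![\tau,\eta]\!]$.

\begin{lemma*}
There are an integer $N \geq 1$ and a point $\ff \in H(A[1/\tau])$ with the following properties.
\begin{enumerate}
\item The value of $\ff$ at $w = \tau^{2N}w'$ extends to a point $P_\infty \in \cU(A[\![w']\!])$. Modulo $\tau$ it is the constant point $d$, and
\begin{equation}
\label{eq:Pinf}
\xi(P_\infty) = \tau^N\left(\eta + \tau w'\, \Gamma(\tau,\eta,w')\right)
\end{equation}
for some $\Gamma \in A[\![w']\!]^n$.
\item For each $j$, the value of $\rho\ff$ at $\lambda = \lambda_j + \tau^N \lambda'$ extends to a point $P_j \in U(A[\![\lambda']\!])$. Modulo $\tau$ it is the constant point $y_j$.
\end{enumerate}
\end{lemma*}

\begin{proof}
Evaluation at $\infty$ is smooth on $H$. So there is a smooth affine locally closed subscheme $T \subset H_K$ through $f$, of dimension $n$, on which the functions $x = \xi \circ \mathrm{ev}_\infty$ are \'etale coordinates centered at $f$. Let $\Theta:T \times \bP^1 \to \cU$ be the universal section. Consider the Taylor series of the following finitely many functions:
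\begin{itemize}
\item generators of the $K$-algebra $\cO(T)$, expanded at $f$ in the variables $x$;
\item the pullbacks along $\Theta$ of $\xi$, and of generators of the coordinate ring of our affine neighborhood of $d$, expanded at $(f,\infty)$ in the variables $(x,w)$;
\item the pullbacks along $\rho\Theta$ of generators of the coordinate ring of an affine neighborhood of $y_j$, expanded at $(f,\lambda_j)$ in the variables $(x,\lambda - \lambda_j)$.
\end{itemize}
Choose $c$ so that \eqref{eq:growth} holds for all of them, and take $N > 2c$. Substitute
\[
x = \tau^N \eta, \qquad w = \tau^{2N} w', \qquad \lambda - \lambda_j = \tau^N \lambda'.
\]

By \S\ref{subsec:taylor}, the series of the first kind now belong to the subring $A[1/\tau] \subset K[\![\eta]\!]$. They define $\ff$. By \S\ref{subsec:taylor} and \eqref{eq:f}, the series of the second and third kinds belong to $A[\![w']\!]$ and $A[\![\lambda']\!]$, and are congruent modulo $\tau$ to the coordinates of $d$ and of $y_j$. They define $P_\infty$ and $P_j$. These points agree with the indicated values of $\ff$ over $K[\![\eta,w']\!]$ and $K[\![\eta,\lambda']\!]$. As $\cU$ and $U$ are separated, they agree over the subrings $A[\![w']\!][1/\tau]$ and $A[\![\lambda']\!][1/\tau]$.

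It remains to check \eqref{eq:Pinf}. By the definition of $x$, the series $\xi \circ \Theta$ is equal to $x$ when $w = 0$. After the substitution, the coefficient of $\eta^\alpha (w')^i$ with $i \geq 1$ has order at least
\[
N|\alpha| + 2Ni - c(1 + |\alpha| + i) \geq 2N - 2c > N. \qedhere
\]
\end{proof}

\subsection{The substitution}
\label{subsec:substitution}
With $N$ fixed as in the lemma, put
\[
m = 2rN + 1.
\]
The line we construct will have the coordinate $u = 1/z$, and will depend on a parameter $a$. We are going to make $\tau$ and $\lambda$ into functions of $u$ and $a$.

Choose distinct nonzero $p_1,\ldots,p_r \in k$. By the Chinese remainder theorem in $k[a][X]$, there is a polynomial $Q(X,a)$ with
\[
Q(0,a) = 1, \qquad X^m Q(X,a) \equiv a^m \lambda_j \pmod{(X - p_j)^{N+1}} \quad \text{for each } j.
\]
Set
\begin{equation}
\label{eq:taunu}
\tau(z,a) = \prod_{j = 1}^r (z - a/p_j), \qquad \nu(u,a) = u^m Q(au,a) \in k[u,a].
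\end{equation}
Then $\tau(z,0) = z^r$ and $\nu(u,0) = u^m$, and
\begin{equation}
\label{eq:contact}
\nu - \lambda_j \in (au - p_j)^{N+1}\, k[u,a,a^{-1}].
\end{equation}

Let $k' \supset k$ be a field, and use the notation of \S\ref{subsec:patches}. An $n$-tuple $\eta$ of elements of the maximal ideal of $\Bin$ determines a continuous homomorphism $A \to \Bin$, sending $\tau$ to $\tau(z,a)$. We pull back $\ff$ along it, and evaluate at $\lambda = \nu$. The result is a point
\begin{equation}
\label{eq:Phi}
\Phi(\eta) \in \cU\left(\Bin[1/z\tau]\right)
\end{equation}
lying over $\nu$. Since $z$ and $\tau(z,a)$ are units in $B$, we may also regard $\Phi(\eta)$ as a point of $\cU(B)$.

\subsection{At $a = 0$}
\label{subsec:a=0}
The map $u \mapsto h(u^m)$ is an $m$-positive section of the pullback of $\cU$ along $\lambda = u^m$. Consider the scheme of $m$-positive sections of that pullback which agree with $h(u^m)$ on the divisor $(rN+1)[\infty]$. Since $rN + 3 \leq m+1$, evaluation at $u = 0$ and $u = 1$ is smooth on this scheme. So $h(u^m)$ has an irreducible open neighborhood in it that maps smoothly to $U^{\sm} \times U^{\sm}$.

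We take $k'$ to be the function field of this neighborhood, and $g_0:\bP^1_{k'} \to \cU$ to be the generic section. Thus
\begin{equation}
\label{eq:generic}
(\rho g_0(0),\rho g_0(1)):\Spec k' \to U \times U
\end{equation}
is dominant, and makes $k'$ a separable extension of $k(U \times U)$. Write $\cN = g_0^* T_{\cU/\bP^1}$. Write $\widehat{\cN}$ for its completed stalk at $u = \infty$, which is the free $k'[\![z]\!]$-module on the $\partial/\partial \xi_i$.

\begin{lemma*}
There is an $\eta_0 \in z k'[\![z]\!]^n$ such that $\Phi(\eta_0)\vert_{a = 0} = g_0$ in $\cU(k'(\!(z)\!))$. The derivative of $\Phi\vert_{a = 0}$ with respect to $\eta$, at $\eta_0$, is an isomorphism
\[
D:k'[\![z]\!]^n \stackrel{\sim}{\to} z^{rN}\widehat{\cN}.
\]
\end{lemma*}

\begin{proof}
When $a = 0$ we have $\tau = z^r$ and $w = z^m = \tau^{2N} z$. So $\Phi(\eta)\vert_{a = 0}$ is obtained by putting $\tau = z^r$ and $w' = z$ in $P_\infty$. It is a $k'[\![z]\!]$-point of $\cU$ centered at $d$, and by \eqref{eq:Pinf} its $\xi$-coordinates are
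\begin{equation}
\label{eq:xi0}
z^{rN}\left(\eta + z^{r+1}\, \Gamma(z^r,\eta,z)\right).
\end{equation}

The germ of $g_0$ at $\infty$ is also centered at $d$, and also has $w = z^m$. As $\xi(h(u^m))$ is divisible by $z^m$, the tuple $\xi(g_0)$ is divisible by $z^{rN+1}$. The equation
\[
\eta = z^{-rN}\xi(g_0) - z^{r+1}\, \Gamma(z^r,\eta,z)
\]
has a solution $\eta_0 \in z k'[\![z]\!]^n$, because its right side is a contraction of $z k'[\![z]\!]^n$. Two $k'[\![z]\!]$-points centered at $d$ with the same \'etale coordinates are equal. This proves the first assertion. For the second, the Jacobian matrix of \eqref{eq:xi0} is $z^{rN}$ times a matrix congruent to the identity modulo $z$.
\end{proof}

Since $g_0$ is $m$-positive, we have $H^1(\cN(-rN[\infty] - [0] - [1])) = 0$. Computing this group with the cover of $\bP^1$ by $\bA^1$ and the formal disk at $\infty$, and using the lemma, we obtain
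\begin{equation}
\label{eq:onto}
\widehat{\cN}[1/z] = H^0\left(\bA^1_{k'},\cN(-[0]-[1])\right) + D\left(k'[\![z]\!]^n\right).
\end{equation}

\subsection{Matching the two patches}
\label{subsec:matching}

\begin{prop*}
There are a point $g \in \cU(\Bout)$ lying over $\nu$, and a tuple $\eta \in \eta_0 + a\Bin^n$, such that
\begin{equation}
\label{eq:match}
g = \Phi(\eta) \text{ in } \cU(B), \qquad \rho g\vert_{u = 0} = \rho g_0(0), \qquad \rho g\vert_{u = 1} = \rho g_0(1).
\end{equation}
\end{prop*}

\begin{proof}
Modulo $a$, the pair $(g_0,\eta_0)$ is a solution. Suppose we have a solution $(g,\eta)$ modulo $a^i$, with $i \geq 1$.

Since $\pi$ is smooth and $\bA^1$ is affine, $g$ lifts to a $k'[u,a]/(a^{i+1})$-point of $\cU$ over $\nu$. These lifts form a torsor under $H^0(\bA^1_{k'},\cN)$. Near $g_0(0)$ and $g_0(1)$ the model is just $U^{\sm} \times \bA^1$, so the last two conditions in \eqref{eq:match} prescribe one lift at each of $u = 0$ and $u = 1$. We can choose the lift of $g$ to satisfy them. We are then still free to change it by an element of $H^0(\bA^1_{k'},\cN(-[0]-[1]))$.

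Now $g$ and $\Phi(\eta)$ are two $B/a^{i+1}$-points of $\cU$ over $\nu$ that agree modulo $a^i$. They differ by $a^i \delta$, for some $\delta \in \widehat{\cN}[1/z]$. Replacing $\eta$ by $\eta + a^i \epsilon$, with $\epsilon \in k'[\![z]\!]^n$, changes the homomorphism $A[1/\tau] \to B/a^{i+1}$ by the derivation $a^i \sum_l \epsilon_l\, \partial/\partial\eta_l$, evaluated at $(z^r,\eta_0)$. So it changes $\Phi(\eta)$ by $a^i D(\epsilon)$. By \eqref{eq:onto}, a change of $g$ and a change of $\eta$ together remove $\delta$. This gives a solution modulo $a^{i+1}$.

The tuples $\eta$ converge in $\Bin^n$. To take the limit of the $g$, embed $\cU$ in a projective space. As $k'[u]$ is a principal ideal domain, the points $g$ modulo $a^i$ are represented by a compatible system of unimodular vectors. Their limit defines a $\Bout$-point of the closure of $\cU$. It is a point of $\cU$ itself, because every maximal ideal of $\Bout$ contains $a$. The equalities \eqref{eq:match} hold modulo every power of $a$, so they hold.
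\end{proof}

\subsection{The patched curve is a line}
\label{subsec:line}
Put $L = k'(\!(a)\!)$. By \eqref{eq:Phi} and \eqref{eq:match}, the ratios of the projective coordinates of $g$ belong to both $\Frac \Bout$ and $\Frac \Bin$. By \S\ref{subsec:patches}, $g$ is a point of $\cU(L(u))$. Hence $\rho g$ extends to a morphism
\[
G:\bP^1_L \to \overline{U},
\]
where $\overline{U}$ is a projective closure of $U$.

\begin{prop*}
We have $G(\bA^1_L) \subset U$, and $G(p_j/a) = y_j$ for each $j$.
\end{prop*}

\begin{proof}
Let $q$ be a closed point of $\bA^1_L$, and give $L$ its $a$-adic absolute value. There are three cases.

Suppose that $|u(q)| \leq 1$. The minimal polynomial of $u(q)$ is monic over $k'[\![a]\!]$, and is not a unit in $\Bout[1/a]$. So $q$ is in the image of $\Spec \Bout[1/a] \to \bA^1_L$. The composite of this morphism with $G$ agrees with $\rho g$ at the generic point, hence everywhere. Thus $G(q) \in U$.

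Suppose that $|u(q)| > 1$, and that $q$ is not one of the points $p_j/a$. The minimal polynomial of $z(q)$ is a distinguished polynomial, different from $z$ and from each $z - a/p_j$. So $q$ is in the image of $\Spec \Bin[1/az\tau] \to \bA^1_L$. The composite of this morphism with $G$ is $\rho\Phi(\eta)$, and again $G(q) \in U$.

Suppose finally that $q = p_j/a$. Taylor expansion gives an embedding of $\Bin$ in the completed local ring $\widehat{\cO}_q = L[\![z - a/p_j]\!]$. The image of $\tau(z,a)$ is a uniformizer. By \eqref{eq:contact}, the element
\[
(\nu - \lambda_j)/\tau^N
\]
lies in the maximal ideal of $\widehat{\cO}_q$. Sending $\lambda'$ to this element extends $A \to \Bin \to \widehat{\cO}_q$ to a homomorphism $A[\![\lambda']\!] \to \widehat{\cO}_q$. Consider the image of the point $P_j$ of \S\ref{subsec:small}. It is an $\widehat{\cO}_q$-point of $U$, whose generic point is $\rho\Phi(\eta) = G$ and whose closed point is $y_j$. Thus $G(q) = y_j$.
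\end{proof}

\begin{proof}[Proof of the theorem of \S\ref{three}]
The morphism $G:\bA^1_L \to U$ is defined over a finitely generated $k$-subalgebra of $L$, which we may take to contain $a$ and $a^{-1}$. Let $S$ be its spectrum, and let $F:S \times \bA^1 \to U$ be the resulting family. We have $F(s,p_j/a(s)) = y_j$ at the generic point of $S$, hence at every point.

By \eqref{eq:match}, the pair $(G(0),G(1))$ is the point \eqref{eq:generic}. So \eqref{eq:connecting} is dominant, and
\[
k(U \times U) \subset k(S) \subset L.
\]
The field $L = k'(\!(a)\!)$ is separable over $k'$, and $k'$ is separable over $k(U \times U)$. It follows that $k(S)$ is separable over $k(U \times U)$. Thus $F$ is a connecting family.
\end{proof}

\section{Jets and integral points}
\label{four}

\subsection{From points to jets}
The remaining step is the scaling argument of \cite[Cor.~1.3]{XX}, carried out on a model.

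\begin{proof}[Proof of Theorem \ref{intro:thm}]
We may suppose that $\dim U \geq 1$ and that $Z$ is nonempty. Write $Z = \sum_j e_j [c_j]$ and $y_j = \varphi(c_j)$. Apply \S\ref{subsec:exists} to the connecting family constructed in \S\ref{three}. We get a model $\cU$, a $1$-positive section $h$, and elements $b_j \in k$ with $\rho h(b_j) = y_j$. Choose a polynomial $\nu$, of degree at least $\deg Z$, with
\[
\nu \equiv b_j \pmod{(u - c_j)^{e_j}} \quad \text{for each } j.
\]
The section $h \circ \nu$ of the model $\nu^* \cU$ is $(\deg Z)$-positive. By \S\ref{subsec:positive}, the image of
\[
\Sec(\nu^*\cU) \to \Sec_Z(\nu^* \cU)
\]
contains an open neighborhood of $h \circ \nu\vert_Z$.

For $t \in \bA^1$, let $\mu_t:Z \to Z$ be given on $e_j[c_j]$ by $u \mapsto c_j + t(u - c_j)$. We define $\varphi_t \in \Sec_Z(\nu^*\cU)$ one component of $Z$ at a time.
\begin{itemize}
\item If $y_j \in U^{\sm}$, then over $e_j[c_j]$ it is the graph of $\varphi \circ \mu_t$, inside $U^{\sm} \times \bA^1 \subset \nu^*\cU$.
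\item If $y_j$ is singular then $e_j = 1$, and $\varphi_t(c_j)$ is the value of $h \circ \nu$ at $c_j$.
\end{itemize}
This is a morphism $\bA^1 \to \Sec_Z(\nu^*\cU)$, and $\varphi_0 = h \circ \nu\vert_Z$. So for some $t \neq 0$, the section $\varphi_t$ extends over $\bP^1$. That gives a line $G$ on $U$ with $G\vert_Z = \varphi \circ \mu_t$. Choose a polynomial $\nu'$ whose restriction to $Z$ is $\mu_{1/t}$. Then $G \circ \nu'$ extends $\varphi$.
\end{proof}

\subsection{Other affine curves}

\begin{proof}[Proof of the corollary of \S\ref{intro:integral}]
We may again suppose that $\dim U \geq 1$. Let us first check that $U - W$ is separably $\bA^1$-connected. Take a model $\cU$ as in \S\ref{subsec:exists}. Since $U$ is smooth, $\pi^{-1}(\bA^1) = U \times \bA^1$. Let $S$ be a nonempty irreducible affine open subscheme of the smooth scheme of $1$-positive sections. By \S\ref{subsec:positive}, the evaluation maps
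\[
S \to U \times U, \qquad S \times \bA^1 \to U \times \bA^1
\]
are both smooth. The inverse image of $W \times \bA^1$ has codimension at least two in $S \times \bA^1$, so it does not dominate $S$. After shrinking $S$ we have a connecting family on $U - W$.

The density assertion says that, for every finite subscheme $Z \subset C$, every morphism $Z \to U - W$ extends to $C$. As $C$ is smooth and $k$ is algebraically closed, there is a closed embedding $Z \to \bA^1$. As $C$ is affine, this embedding extends to a morphism $C \to \bA^1$. Compose that morphism with the line on $U - W$ given by Theorem \ref{intro:thm}.
\end{proof}

\subsection{Nonconstant varieties}
\label{subsec:limits}
In \S\ref{subsec:degenerating} we replaced $k(\!(t)\!)$ by a finite extension, and we have no control over its ramification. This costs nothing when the target is a fixed variety over $k$, because precomposing a line with a polynomial gives another line. Sections of a nonconstant family over $C$ cannot be reparametrized in this way. For that reason our argument does not prove strong approximation for separably $\bA^1$-connected varieties over $k(C)$ in general.

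\end{document}
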